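\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\ea}{\mathrm{I}\Delta_{0}+\mathrm{Exp}}
\newcommand{\ssy}{\mathrm{SSy}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\FIX}{\mathrm{FIX}}

\begin{document}

\title{Self-embeddings of models of arithmetic; strong submodels, overspill, and the complexity of fixed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the notion of a strong cut to arbitrary bounded subsets of a model of arithmetic. We show that a bounded subset of a countable nonstandard model of $\I\Sigma_1$ which satisfies an overspill principle is the fixed point set of a proper initial self-embedding iff it is a strong $\Sigma_1$-elementary submodel. This criterion contains Bahrami's theorem on $I$-small submodels, applies to submodels which are $I$-small for no cut $I$, and has an exact version over $\ea$. We then show that no Borel criterion can cover all subsets: in every countable model of $\ea$, the family of fixed point sets of proper initial self-embeddings is either empty or complete analytic. The fixed point sets of automorphisms of a countable recursively saturated model of $\pa$ also form a complete analytic family.
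\end{abstract}

\section{Introduction}
Friedman \cite{fr} discovered in 1973 that each countable nonstandard model of $\pa$ is isomorphic to a proper initial segment of itself. The same is true for $\I\Sigma_1$ (see \cite{dp,be}). Such an isomorphism is called a \textit{proper initial self-embedding}, and this paper asks which subsets of a model can be its set of fixed points. Bahrami and Enayat \cite{be} answered the question for cuts and for the set of $\Sigma_1$-definable elements, following the work of Kaye, Kossak and Kotlarski \cite{kkk} on automorphisms. The most general answer known to us is the next theorem \cite[Cor.~3.5]{ba}. Its counterpart for automorphisms is due to Schmerl and Enayat (see \cite[Thm.~5.7]{kkk}, \cite{en}, and the recent \cite{ba26}).

\begin{theorem}[Bahrami]\label{old}
Let $\M\models\I\Sigma_1$ be countable and nonstandard, let $I$ be a proper cut, and let $F\prec_{\Sigma_1}\M$ be $I$-small. Then $F$ is the fixed point set of a proper initial self-embedding of $\M$ iff $I$ is strong in $\M$.
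\end{theorem}

This theorem applies only to sets which are enumerated along a cut. In section 3 we remove the cut from both the hypothesis and the criterion. We call $F$ \textit{strong} if, for every coded function $g$, the set $\{x\in F: g(x)\in F\}$ is the trace on $F$ of a coded set. We say that $F$ \textit{has overspill} if every coded family which contains all coded subsets of $F$ also contains a superset of $F$. Every $I$-small set has overspill, and it is strong exactly when $I$ is.

\begin{theorem}\label{A}
Let $\M\models\I\Sigma_1$ be countable and nonstandard, and let $F$ be a bounded subset of $M$ which has overspill. Then $F$ is the fixed point set of a proper initial self-embedding of $\M$ iff $F$ is a strong $\Sigma_1$-elementary submodel of $\M$.
\end{theorem}

In fact we dispense with $\I\Sigma_1$ as well: Theorem \ref{main} gives necessary and sufficient conditions in an arbitrary countable model of $\ea$. Its proof does not use Theorem \ref{old}.

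Section 4 shows that Theorem \ref{A} reaches beyond small submodels in every model to which it applies. Each proper cut $I$ closed under exponentiation is the largest cut inside some strong $\Sigma_1$-elementary submodel with overspill. When $I$ is not strong, this submodel is $J$-small for no cut $J$.

One would like a criterion with no hypothesis on $F$ at all. In section 5 we prove that there is no such Borel criterion. Let $\FIX(\M)\subseteq 2^M$ be the family of fixed point sets of proper initial self-embeddings of $\M$.

\begin{theorem}\label{C}
If $\M\models\ea$ is countable, then $\FIX(\M)$ is either empty or complete analytic. In particular, it is not Borel for any countable nonstandard $\M\models\I\Sigma_1$.
\end{theorem}

So overspill cannot be dropped from Theorem \ref{A}, even if strongness is replaced by an arbitrary countable infinitary condition on the pair $(\M,F)$. The same proof applies to automorphisms of countable recursively saturated models of $\pa$ (Corollary \ref{aut}). By contrast, in the arithmetically saturated case the \textit{isomorphism types} of fixed point sets of automorphisms have a simple description, due to Enayat \cite{en} and generalized by Schmerl \cite{sch}.

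\section{Preliminaries}
We collect here our notation and the results which we quote. Background can be found in \cite{hp} and \cite{kaye}.
\begin{itemize}
\item Unless stated otherwise, models satisfy $\ea$. The theory $\I\Sigma_1$ proves the collection scheme $\B\Sigma_1$, bounded $\Sigma_1$-comprehension, and \textit{strong $\Sigma_1$-collection}:
\[\forall u\,\exists v\,\forall x<u\ (\exists y\,\varphi(x,y)\rightarrow\exists y<v\ \varphi(x,y))\qquad(\varphi\in\Sigma_1).\]

\item Sets are coded by binary expansions. We identify coded sets, sequences and functions with their codes, and write $|A|$ for the internal size of $A$. A \textit{coded family} is a coded set whose members are regarded as coded sets. Induction, overspill and bounded comprehension hold for $\Delta_0$-formulas in which Kalm\'ar elementary functions occur. Every $F\prec_{\Sigma_1}\M$ is closed under these functions. We put $2^x_0:=x$ and $2^x_{k+1}:=2^{2^x_k}$, and $\ssy(\M)$ is the family of traces of coded sets on $\mathbb N$.

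\item A proper cut $I$ is \textit{strong} if for each coded function $f$ defined on $I$ there is $t>I$ such that $f(i)\in I\Leftrightarrow f(i)<t$ for all $i\in I$. A set is \textit{$I$-small} if it is $\{(a)_i:i\in I\}$ for some $a$ whose entries $(a)_i$, $i\in I$, are pairwise distinct.

\item An embedding is \textit{initial} if its image is an initial segment. Initial embeddings preserve $\Delta_0$-formulas. We write $\fix(j):=\{x:j(x)=x\}$. A proper cut closed under multiplication in a model of $\I\Delta_0$ satisfies $\B\Sigma_1$. We need the following converse from \cite{wp}.

\begin{theorem}[Wilkie--Paris]\label{WP}
Every countable model of $\ea+\B\Sigma_1$ has a proper end extension to a countable model of $\I\Delta_0$.
\end{theorem}

\item The space $2^M$ carries the product topology. An analytic set is \textit{complete analytic} if every analytic subset of Cantor space is a continuous preimage of it. Such a set is not Borel. The set of those $W\subseteq\mathbb Q$ which are not well-ordered is complete analytic (see \cite[Thm.~27.12]{ke}).

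\item \textbf{Convention.} We view $[0,c]$ as a relational structure with $<$, the graphs of $+$ and $\cdot$, and, for each number $x$, a unary predicate $P_x$ which is true of $x$ alone. Formulas of this language are taken in the sense of the ambient model and are identified with their codes, so they may be nonstandard. The relation $[0,c]\models\varphi(\bar u)$ is Kalm\'ar elementary and obeys Tarski's conditions. A \textit{term} in the variables $\bar x$ is a formula $\tau(\bar x,z)$. Its \textit{value} $\tau^c(\bar u)$ is the least $z\le c$ with $[0,c]\models\tau(\bar u,z)$, or $0$ if there is none. Equations between terms abbreviate formulas in the obvious way.

\item A fixed number of exponentials is enough for this convention. (The observation goes back to Lessan; see \cite[\S4]{en26}.) Suppose $\N\models\I\Delta_0$ properly end extends $\M$, and $k$ is standard. By overspill there is $c_0>M$ such that $2^{c_0}_k$ exists in $\N$. For $\varphi\in M$ and $c\le c_0$, the truth table of $\varphi$ over $[0,c]$ has at most $\varphi\cdot(c+1)^{\varphi}$ entries, so its code is below $2^{c_0}_3$. Thus, if $k$ is large enough, satisfaction for such $\varphi$ and $c$ is $\Delta_0$ in $\N$ in the parameter $2^{c_0}_k$, and Tarski's conditions follow by $\Delta_0$-induction as usual.
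\end{itemize}

\section{Strong submodels}
The definition of a strong cut refers to a threshold above the cut, which is of no use for a submodel with gaps. We replace it by the first of the following notions.

\begin{dfn}
Let $F$ be a bounded subset of a model $\M$.
\begin{itemize}
\item[(1)] $F$ is \textit{strong} if for every coded function $g$ defined on $F$ there is a coded set $Y$ such that $g(x)\in F\Leftrightarrow x\in Y$ for all $x\in F$.
\item[(2)] $F$ \textit{has overspill} if every coded family which contains all coded subsets of $F$ contains some $A\supseteq F$.
\item[(3)] $\M$ has \textit{strong collection near $F$} if for every $\Delta_0$-formula $\delta(x,z)$ there are a coded set $A\supseteq F$ and $e\in M$ such that
\[\M\models\forall x\in A\ (\exists z\,\delta(x,z)\rightarrow\exists z<e\ \delta(x,z)).\]
\end{itemize}
\end{dfn}

Condition (3) always holds if $\M\models\I\Sigma_1$. We begin with the necessary conditions. The $\Sigma_1$-elementarity in the next lemma is \cite[Thm.~3.1]{be}, and the comparison of $g$ with $j(g)$ is the argument used for cuts in \cite{kkk,be}.

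\begin{lem}\label{nec}
Let $j$ be a proper initial self-embedding of $\M$ and let $F=\fix(j)$. Then $\M\models\B\Sigma_1$, and $F$ is a bounded strong $\Sigma_1$-elementary submodel. If $F$ has overspill, then $\M$ has strong collection near $F$.
\end{lem}
\begin{proof}
The model $\M$ is isomorphic to a proper cut of itself, so it satisfies $\B\Sigma_1$. Choose $c>j(M)$ and put $b:=j(c)$. Then $F<c$, and hence $F<b$. The least witness to a $\Delta_0$-formula with parameters in $F$ is fixed by $j$, so $F\prec_{\Sigma_1}\M$. If $g$ is a coded function defined on $F$, then $j(g(x))=j(g)(x)$ for $x\in F$. Hence $Y:=\{x:g(x)=j(g)(x)\}$ shows that $F$ is strong.

Suppose $F$ has overspill and $\delta$ is $\Delta_0$. Consider the coded family of all $A\subseteq[0,b)$ such that
\[\forall x\in A\ (\exists z<c\ \delta(x,z)\rightarrow\exists z<b\ \delta(x,z)).\]
It contains every coded subset of $F$, since $F\prec_{\Sigma_1}\M$. So it contains some $A\supseteq F$. As $A<2^b\in j(M)$, we have $A=j(A')$ for some $A'$, and $F\subseteq A'$. If $x\in A'$ and $\exists z\,\delta(x,z)$, then $j(x)$ has a witness below $c$, and therefore one below $j(c)$. So $x$ has a witness below $c$.
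\end{proof}

The next lemma generalizes \cite[Lem.~3.3]{ba}.

\begin{lem}\label{seq}
Let $F\prec_{\Sigma_1}\M$ be bounded and strong, and let $\sigma$ be a coded one-to-one sequence of elements of $F$, of length $r$. Then $\sigma{\upharpoonright}s\in F$ and $s\in F$ for all $s\le r$.
\end{lem}
\begin{proof}
Fix $b>F$. Define $g$ on $[0,b)$ by $g((\sigma)_s):=\sigma{\upharpoonright}(s+1)$ for $s<r$, and $g(x):=0$ otherwise. Let $Y$ witness strongness for $g$. Suppose $(\sigma)_s\notin Y$ for some $s<r$, and take the least such $s$. Then $\sigma{\upharpoonright}s\in F$, because it is either empty or equal to $g((\sigma)_{s-1})$. Since $F$ is closed under appending an element, $g((\sigma)_s)\in F$, a contradiction. Thus every $\sigma{\upharpoonright}s$ lies in $F$, and so does its length.
\end{proof}

\begin{lem}\label{small}
Let $I$ be a proper cut of $\M$ and let $F$ be $I$-small. Then:
\begin{itemize}
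\item[(1)] $F$ has overspill, and the sizes of its coded subsets are exactly the elements of $I$.
\item[(2)] $F$ is strong iff $I$ is a strong cut.
\end{itemize}
\end{lem}
\begin{proof}
Write $F=\{(a)_i:i\in I\}$. By overspill there is $e>I$ such that the $(a)_i$, $i\le e$, are distinct. For $k\le e$ put $A_k:=\{(a)_i:i<k\}$.

(1) A coded family which contains $A_k$ for all $k\in I$ contains $A_k$ for some $k>I$, and that set includes $F$. The indices of a nonempty coded subset of $F$ have a maximum. So each coded subset of $F$ is included in some $A_k$ with $k\in I$, and $|A_k|=k$.

(2) Suppose $I$ is strong and $g$ is given. For $i<e$, let $f(i)$ be the $k<e$ with $g((a)_i)=(a)_k$ if there is one, and $e$ otherwise. If $t$ witnesses strongness for $f$, then $Y:=\{(a)_i:i<e,\ f(i)<t\}$ works for $g$.

Conversely, suppose $F$ is strong and $f$ is given. Applying strongness to the function $(a)_i\mapsto(a)_{\min(f(i),e)}$, we get a coded set $Z$ such that $f(i)\in I\Leftrightarrow i\in Z$ for $i\in I$. Every $t\in I$ has the property that $f(i)>t$ for all $i<t$ in $\mathrm{Dom}(f)\setminus Z$. By overspill so does some $t>I$, and this $t$ witnesses strongness for $f$.
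\end{proof}

We come to the main theorem of this section. The invariants (P) and (Q) of its proof are modelled on those of \cite{kkk,be,ba}, and the use of an end extension follows \cite{dp}. The extension step rests on a greedy search for a hitting set. It plays the part which Neumann's separation lemma plays in Duby's work \cite{du} (see also \cite{sch}).

\begin{theorem}\label{main}
Let $\M\models\ea$ be countable and nonstandard, and let $F$ be a bounded subset of $M$ which has overspill. Then the following are equivalent:
\begin{itemize}
\item[(1)] $F=\fix(j)$ for some proper initial self-embedding $j$ of $\M$.
\item[(2)] $\M\models\B\Sigma_1$, $\M$ has strong collection near $F$, and $F$ is a strong $\Sigma_1$-elementary submodel of $\M$.
\end{itemize}
Moreover, if they hold and $b>F$, then $j$ can be chosen with $j(M)<b$.
\end{theorem}
\begin{proof}
Lemma \ref{nec} gives $(1)\Rightarrow(2)$. Assume (2) and fix $b\in M$ above $F$. By Theorem \ref{WP}, let $\N\models\I\Delta_0$ be a countable proper end extension of $\M$, and choose $c_0>M$ as in the last item of section 2. We work in $\N$, with formulas from $M$ and structures $[0,c]$ for $c\le c_0$. Below, \textit{definable} means $\Delta_0$-definable in $\N$ with parameters.

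Since $M$ is an initial segment of $\N$ closed under exponentiation, it contains the codes of all definable subsets of $[0,b)$, of all definable families of such sets, and of $\min(g,b)$ for each definable function $g$ on $[0,b)$. So overspill for $F$ applies to these families, and strongness of $F$ applies to these functions.

Let $\bar u\in[0,c]$ and $\bar v\in[0,d]$ be tuples of the same standard length. Call $(c,\bar u;d,\bar v)$ \textit{good} if:
\begin{itemize}
\item[(P)] $[0,c]\models\varphi(\bar u)\Leftrightarrow[0,d]\models\varphi(\bar v)$, for every formula $\varphi(\bar x)\in F$;
\item[(Q)] if $\tau\in F$ is a term in $\bar x$ and $\tau^c(\bar u)=\tau^d(\bar v)$, then this value lies in $F$.
\end{itemize}
Note that goodness is symmetric in the two sides.

\medskip
\textbf{First stage:} \textit{there are $c>M$ and $d<b$ such that $(c,\emptyset;d,\emptyset)$ is good.}

Apply strong collection near $F$ to the $\Sigma_1$-formula $\exists d\,([0,d]\models\theta)$. We get a coded $A^*\supseteq F$ and $e\in M$ such that every $x\in M$ has the following property: each sentence in $A^*$ which is true in $[0,x]$ is true in $[0,d]$ for some $d<e$. By overspill in $\N$, some $c$ with $M<c\le c_0$ has this property too. Since $F\prec_{\Sigma_1}\M$, it follows that:
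\begin{center}
$(\ast)$\quad each sentence in $F$ which is true in $[0,c]$ is true in $[0,d]$ for some $d\in F$.
\end{center}

By strongness there is a coded $Y$ such that $\tau^c\in F\Leftrightarrow\tau\in Y$ for all closed terms $\tau\in F$. Let $\Ss$ be the family of those $A\subseteq[0,b)$ for which some $d<b$ satisfies two conditions:
\begin{itemize}
\item every sentence in $A$ which is true in $[0,c]$ is true in $[0,d]$;
\item $\tau^d\ne\tau^c$ for every closed term $\tau\in A\setminus Y$.
\end{itemize}
Let $B\subseteq F$ be coded. By Lemma \ref{seq}, the conjunction of the sentences in $B$ which are true in $[0,c]$ belongs to $F$. By $(\ast)$ it is true in $[0,d]$ for some $d\in F$. For each closed term $\tau\in B\setminus Y$ we have $\tau^d\in F$ and $\tau^c\notin F$. Hence $B\in\Ss$.

By overspill for $F$, some $A\supseteq F$ lies in $\Ss$. The corresponding $d$ satisfies (Q) by the choice of $Y$. It satisfies (P) because $F$ is closed under negation.

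\medskip
\textbf{`Forth' and `back' stages:} \textit{if $(c,\bar u;d,\bar v)$ is good and $m\le c$, then $(c,\bar um;d,\bar vm')$ is good for some $m'\le d$.} We use only that $c,d\le c_0$, so by symmetry this covers both kinds of stage.

For terms $\tau<b$ in the variables $\bar x,y$, put $g(\tau):=\tau^c(\bar u,m)$. By strongness there is a coded $Y$ such that $g(\tau)\in F\Leftrightarrow\tau\in Y$ for all such terms in $F$. Let $\Ss$ now be the family of those $A\subseteq[0,b)$ for which some $m'\le d$ satisfies two conditions:
\begin{itemize}
\item every formula in $A$ which holds of $(\bar u,m)$ in $[0,c]$ holds of $(\bar v,m')$ in $[0,d]$;
\item $\tau^d(\bar v,m')\ne g(\tau)$ for every term $\tau\in A\setminus Y$ in the variables $\bar x,y$.
\end{itemize}
As before, it suffices to show that every coded $B\subseteq F$ belongs to $\Ss$.

Suppose that $B$ does not. Let $\theta(\bar x,y)$ be the conjunction of the formulas in $B$ which hold of $(\bar u,m)$; by Lemma \ref{seq}, $\theta\in F$. Let $T$ be the set of terms in $\bar x,y$ which lie in $B\setminus Y$. Then:
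\begin{itemize}
\item[(a)] $g(\tau)\notin F$ for all $\tau\in T$;
\item[(b)] whenever $[0,d]\models\theta(\bar v,y)$, some $\tau\in T$ satisfies $\tau^d(\bar v,y)=g(\tau)$.
\end{itemize}
Define $y_s$ and $\tau_s$ by recursion in $\N$, for as long as possible. Let $y_s$ be the least $y\le d$ such that
\[[0,d]\models\theta(\bar v,y)\wedge\bigwedge_{p<s}\tau_p(\bar v,y)\ne\tau_p(\bar v,y_p).\]
Using (b), let $\tau_s$ be the least element of $T$ with
\begin{equation}\label{hit}
\tau_s^d(\bar v,y_s)=g(\tau_s).
\end{equation}
If $p<s$ and $\tau_p=\tau_s$, then \eqref{hit} gives $\tau_p^d(\bar v,y_s)=\tau_p^d(\bar v,y_p)$, contrary to the choice of $y_s$. So the $\tau_s$ are distinct, and the recursion stops at some $r\le|T|$ because $y_r$ does not exist. The sequence $\sigma:=\langle\tau_s:s<r\rangle$ is coded in $\M$. By Lemma \ref{seq}, $\sigma$ and all $s\le r$ belong to $F$.

The $y_s$ can be recovered from $\bar v$, $\theta$ and $\sigma$ without reference to $g$. Namely, let $\chi(\bar x,w_0,\dots,w_{r-1})$ be the conjunction, over $s<r$, of the formulas
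\[\text{``$w_s$ is the least $y$ such that }\ \theta(\bar x,y)\wedge\bigwedge_{p<s}\tau_p(\bar x,y)\ne\tau_p(\bar x,w_p)\text{''}.\]
In either structure, and for each value of $\bar x$, the formula $\chi$ has at most one solution $\bar w$. For $\bar v$ in $[0,d]$ the solution is $\langle y_s:s<r\rangle$. Put
\begin{align*}
\psi(\bar x)&:=\exists\bar w\,\Big(\chi(\bar x,\bar w)\wedge\forall y\,\Big(\theta(\bar x,y)\rightarrow\bigvee_{s<r}\tau_s(\bar x,y)=\tau_s(\bar x,w_s)\Big)\Big),\\
\rho_s(\bar x,z)&:=\exists\bar w\,\big(\chi(\bar x,\bar w)\wedge z=\tau_s(\bar x,w_s)\big)\qquad(s<r).
\end{align*}
These formulas are Kalm\'ar elementary functions of $\theta$, $\sigma$ and $s$, so they lie in $F$.

Since $y_r$ does not exist, $[0,d]\models\psi(\bar v)$. By (P), $[0,c]\models\psi(\bar u)$. Taking $y=m$ in $\psi(\bar u)$, we find $s<r$ with $\rho_s^c(\bar u)=\tau_s^c(\bar u,m)=g(\tau_s)$. By \eqref{hit}, also $\rho_s^d(\bar v)=g(\tau_s)$. Now (Q) gives $g(\tau_s)\in F$, which contradicts (a).

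\medskip
\textbf{Conclusion.} Take $c$ and $d$ from the first stage. Since $\N$ is countable, alternating the two kinds of stage yields a bijection $j:[0,c]\to[0,d]$ all of whose finite parts are good. By (P), $j$ preserves $<$ and the graphs of $+$ and $\cdot$. If $x\in F$, then (P) for the formula $P_x$ gives $j(x)=x$. If $j(x)=x$, then (Q) for a projection term gives $x\in F$. Finally, $M\subseteq[0,c]$ and $d<b\in M$. So $j{\upharpoonright}M$ is a proper initial self-embedding of $\M$ with image below $b$ and fixed point set $F$.
\end{proof}

In a model of $\I\Sigma_1$ the first two conditions in (2) always hold, so Theorem \ref{A} follows. Lemma \ref{small} now gives the exact form of Theorem \ref{old} over $\ea$. It includes the case of cuts, since $I$ is itself $I$-small.

\begin{cor}
Let $\M\models\ea$ be countable, let $I$ be a proper cut, and let $F\prec_{\Sigma_1}\M$ be $I$-small. Then $F\in\FIX(\M)$ iff $I$ is strong, $\M\models\B\Sigma_1$, and $\M$ has strong collection near $F$.\qed
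\end{cor}

\section{Strong submodels which are not small}
In this section we show that a submodel can be strong although the largest cut inside it is not.

\begin{theorem}\label{B}
Let $\M\models\I\Sigma_1$ be countable and nonstandard, let $I$ be a proper cut closed under exponentiation, and let $a\in M$. Then there is a bounded strong $F\prec_{\Sigma_1}\M$ with overspill such that $I\cup\{a\}\subseteq F$ and every coded subset of $F$ has its size in $I$.
\end{theorem}
\begin{proof}
Fix $\nu_0>I$. Consider the binary functions $x+1$ and $\langle x,y\rangle$, and the partial $\Sigma_1$-function which sends $(x,y)$ to the least $z$ such that the $x$-th $\Delta_0$-formula holds of $(y,z)$. The expressions of depth at most $\nu_0+1$ built from $0$, $a$ and these functions form a coded set. The relation ``the expression $t$ is defined and has value $v$'' is $\Sigma_1$. By strong $\Sigma_1$-collection there is $b$ above all such values. Make the three functions into operations on $[0,b]$ by giving them the value $0$ wherever they are undefined or exceed $b$. These operations are coded; let $H_0$ be the set of them, and put $B_0:=\{0,a\}$.

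For a nonempty coded $B\subseteq[0,b]$ and a standard finite set $H$ of coded binary operations on $[0,b]$, define $C^r=C^r(B,H)$ in $\M$ by
\[C^0:=B,\qquad C^{r+1}:=C^r\cup\bigcup_{h\in H}h(C^r\times C^r).\]
By induction, $|C^r|\le((|H|+1)|B|)^{2^r}$. Therefore:
\begin{equation}\label{size}
\text{if $|B|\in I$ and $r\in I$, then $|C^r|\in I$.}
\end{equation}
Each element of $C^{\nu_0}(B_0,H_0)$ is the value of an expression of depth at most $\nu_0$. So this set lies below $b$, and on it the operations in $H_0$ agree with the original functions wherever those are defined.

A \textit{condition} is a triple $(B,H,\nu)$ with $B,H$ as above, $|B|\in I$ and $\nu>I$. A condition $(B',H',\nu')$ \textit{extends} it if
\[B\subseteq B',\qquad H\subseteq H',\qquad C^{\nu'}(B',H')\subseteq C^{\nu}(B,H).\]
We shall build a sequence of conditions $(B_n,H_n,\nu_n)$, $n\in\omega$, starting from $(B_0,H_0,\nu_0)$, in which each condition extends the preceding one. Put
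\[F:=\bigcup_{n\in\omega}\ \bigcup_{r\in I}C^r(B_n,H_n).\]
For every $n$, we have $B_n\subseteq F\subseteq C^{\nu_n}(B_n,H_n)$, and $F$ is closed under $H_n$. The case $n=0$ shows that $F<b$ and that $F$ contains the least witness to each satisfiable $\Delta_0$-formula with parameters in $F$. So $F\prec_{\Sigma_1}\M$. Also $a\in F$, and $I\subseteq F$ because $r\in C^r(B_0,H_0)$ for $r\in I$.

There are countably many requirements, of three kinds. We show that each can be met by extending a given condition $(B,H,\nu)$. Below, $C^r$ means $C^r(B,H)$.

\medskip
\textbf{Size.} Let $\mu>I$. By \eqref{size} and overspill there is $\nu'$ with $I<\nu'\le\nu$ and $|C^{\nu'}|<\mu$. Passing to $(B,H,\nu')$ ensures that all coded subsets of $F$ have size below $\mu$.

\medskip
\textbf{Overspill.} Let $\Ss$ be a coded family, and put $\rho:=\lfloor\nu/2\rfloor$, so that $\rho>I$. Suppose first that some coded $B'\subseteq C^\rho$ with $|B'|\in I$ is not in $\Ss$. Then $(B\cup B',H,\rho)$ extends $(B,H,\nu)$, and it ensures that $\Ss$ omits a coded subset of $F$.

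Otherwise, by overspill there is $\mu>I$ such that $\Ss$ contains all coded subsets of $C^\rho$ of size below $\mu$. Choose $\nu'$ with $I<\nu'\le\rho$ and $|C^{\nu'}|<\mu$. Passing to $(B,H,\nu')$ ensures that $F\subseteq C^{\nu'}\in\Ss$.

\medskip
\textbf{Strongness.} Since $F<b$, it is enough to treat coded functions $g:[0,b]\to[0,b]$. We regard these as binary operations which ignore their second argument. By \eqref{size} and overspill there is $\rho>I$ such that $V:=C^\rho(B,H\cup\{g\})$ satisfies $(|V|+1)\rho\le\nu$. The sets
\[C^{\ell+\rho}\setminus C^{\ell},\qquad\ell=0,\rho,2\rho,\dots,|V|\rho,\]
are pairwise disjoint, so one of them misses $V$. Fix such an $\ell$, and put $Y:=\{x\le b:g(x)\in C^\ell\}$. Let $g'$ agree with $g$ on $Y$ and with the identity elsewhere. By induction on $r$,
\[C^r(B,H\cup\{g'\})\subseteq C^{\ell+r}\cap C^r(B,H\cup\{g\}).\]
Hence $C^\rho(B,H\cup\{g'\})\subseteq C^{\ell+\rho}\cap V\subseteq C^\ell$. So $(B,H\cup\{g'\},\rho)$ extends $(B,H,\nu)$, and it ensures that $F\subseteq C^\ell$. If $x\in F\cap Y$, then $g(x)=g'(x)\in F$. If $x\in F\setminus Y$, then $g(x)\notin C^\ell$, so $g(x)\notin F$.
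\end{proof}

\begin{cor}
In every countable nonstandard $\M\models\I\Sigma_1$ there is an $F\in\FIX(\M)$ which has overspill and is $J$-small for no cut $J$.
\end{cor}
\begin{proof}
Take a nonstandard $a$, and let $I$ be the cut determined by the elements $2^a_n$, $n\in\mathbb N$. It is proper and closed under exponentiation. It is not strong, because $\{i\in I:2^a_i\in I\}=\mathbb N$ is not the trace on $I$ of a coded set. Let $F$ be given by Theorem \ref{B}; then $F\in\FIX(\M)$ by Theorem \ref{A}. If $F$ were $J$-small, Lemma \ref{small}(1) would give $J=I$, and Lemma \ref{small}(2) would make $I$ strong.
\end{proof}

\section{The complexity of fixed point sets}
In this section we prove Theorem \ref{C}. We extend $\M$ by a linearly ordered set of indiscernibles, as Gaifman \cite{ga} did, except that all our indiscernibles lie below one element of $\M$. Bounded indiscernible types are discussed in \cite{sch17}. Fixed-point-free automorphisms of the index order are used in this way in \cite{en,be,ekm}, and linear orders were coded into models for descriptive set theoretic purposes by Coskey and Kossak \cite{ck}.

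We need three lemmas. For models of $\I\Sigma_1$, the first is contained in \cite[Thm.~A]{be}.

\begin{lem}\label{start}
If a countable model $\M$ has a proper initial self-embedding, then it has one which fixes pointwise a nonstandard cut closed under exponentiation.
\end{lem}
\begin{proof}
Let $j$ be a proper initial self-embedding, let $c>j(M)$, and put $d:=j(c)$. The structures $[0,c]$ and $[0,d]$ agree on all standard sentences. So they agree on all sentences below some nonstandard $\nu<d$. By overspill there is a nonstandard $a$ with $2^a_a<\nu$. Let $I$ be the cut determined by the elements $2^a_n$, $n\in\mathbb N$.

Suppose $\bar u\in[0,c]$ and $\bar v\in[0,d]$ satisfy the same formulas from $I$, and let $m\le c$. For $i\in I$, the conjunction of the formulas below $i$ which hold of $(\bar u,m)$ lies in $I$. So it holds of $(\bar v,m')$ for some $m'\le d$, and by overspill one $m'$ works for all $i\in I$. The same argument applies with the sides exchanged. Thus back-and-forth gives an isomorphism of the relational structures $([0,c],<,+,\cdot)$ and $([0,d],<,+,\cdot)$ which fixes $I$ pointwise. Since $j(M)<c$ and $d\in j(M)$, it restricts to a proper initial self-embedding of $j(M)$, which is a copy of $\M$.
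\end{proof}

We write $[X]^n$ for the set of increasing $n$-tuples from $X$, and $[e]^n$ when $X=[0,e)$.

\begin{lem}\label{ramsey}
Let $\M$ be countable and let $e\in M$ be nonstandard. There are coded sets $[0,e)\supseteq X_0\supseteq X_1\supseteq\cdots$, all of nonstandard size, such that for every standard $n$ and every coded $f:[e]^n\to M$ the following hold for all large $k$:
\begin{itemize}
\item[(i)] There is a set $S$ of positions such that, for $\bar x,\bar y\in[X_k]^n$, $f(\bar x)=f(\bar y)$ iff $\bar x$ and $\bar y$ agree on $S$.
\item[(ii)] For some nonstandard $\nu$, the function $f\bmod 2^\nu$ is constant on $[X_k]^n$.
\item[(iii)] If $\bar x\in[X_k]^n$ and $f(\bar x)\in X_k$, then $f(\bar x)$ is an entry of $\bar x$.
\end{itemize}
\end{lem}
\begin{proof}
The three properties pass to subsets, so it suffices to handle one $f$ inside a given coded set $X$ of nonstandard size. Colour each increasing $(n+1)$-tuple by the set of positions $p$ such that $f$, applied to the tuple with its $p$-th entry deleted, returns that entry. On an infinite homogeneous set the colour is empty, as we see by comparing two tuples which differ only at position $p$. So such a set satisfies (iii).

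Let $r$ be standard. Apply Ramsey's theorem and the Erd\H{o}s--Rado canonical Ramsey theorem \cite{er} externally to the infinite set $X$. We obtain an $r$-element subset which satisfies (i) and (iii), and on which $f\bmod2^r$ is constant. This subset is coded. By overspill, such a subset exists for some nonstandard $r$.
\end{proof}

Let $\omega^{\mathbb Q}$ be the set of finitely supported functions $\mathbb Q\to\omega$, compared at the largest argument where they differ. For $W\subseteq\mathbb Q$, let $\omega^W$ consist of the functions with support in $W$. Let $L_W:=\omega^W\cdot\omega^*$ be the ordered sum of copies of $\omega^W$ indexed by the negative integers. Put $D:=L_{\mathbb Q}$. The map $W\mapsto L_W$ from $2^{\mathbb Q}$ to $2^D$ is continuous.

\begin{lem}\label{orders}
$D$ is dense without endpoints, and $L_W$ has a fixed-point-free automorphism iff $W$ is not well-ordered.
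\end{lem}
\begin{proof}
Suppose $W$ is well-ordered, of type $\alpha$. Every nonempty final segment of the ordinal $\omega^\alpha$ has type $\omega^\alpha$. So the first point of the last copy of $\omega^W$ is the least point of $L_W$ whose final segment has type $\omega^\alpha$. Every automorphism fixes it.

Otherwise write $W=W_0+W_1$, where $W_0$ is well-ordered and $W_1$ is nonempty and has no least element. The order $\omega^{W_1}$ has no greatest element. It is also dense: if $p<q$, then raising $p$ at a point of $W_1$ below both supports gives an element between them. Hence $L_{W_1}\cong\mathbb Q$; this applies in particular to $D$. So $L_W\cong\omega^{W_0}\cdot\mathbb Q$, and a nonzero translation of $\mathbb Q$ induces an automorphism without fixed points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The family $\FIX(\M)$ is analytic, since it is the projection of a Borel set of pairs $(F,j)$. Suppose it is nonempty. Take $j_0$ from Lemma \ref{start} and put $F_0:=\fix(j_0)$. Choose a nonstandard $e$ in the cut given by that lemma, and take the sets $X_k$ from Lemma \ref{ramsey}. Then $j_0$ fixes $e$, all its predecessors, and every $X_k$. Choose $c>j_0(M)$, and put
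\[\M':=j_0(\M),\qquad b:=j_0(c).\]
Thus $F_0<b\in M'<c$. Since $\M'\cong\M$, Lemma \ref{orders} reduces our task to finding a continuous map $L\mapsto F_L$ from $2^D$ to $2^{M'}$ such that
\begin{equation}\label{red}
F_L\in\FIX(\M')\iff L\text{ has a fixed-point-free automorphism.}
\end{equation}

\textbf{The models $\M_L$.} A \textit{name} is an expression $f(\xi_{\bar l})$, where $\bar l$ is an increasing $n$-tuple from $D$ for some standard $n\ge0$, and $f:[e]^n\to M$ is coded. It is an \textit{$L$-name} if $\bar l\subseteq L$. By adding dummy arguments we can give finitely many names the same $\bar l$. For atomic $\varphi$, including equality, declare $\varphi(f_1(\xi_{\bar l}),\dots,f_t(\xi_{\bar l}))$ true iff
\[\M\models\varphi(f_1(\bar x),\dots,f_t(\bar x))\quad\text{for all }\bar x\in[X_k]^n,\text{ once $k$ is large.}\]
By (ii), each coded subset of $[e]^n$ includes or is disjoint from $[X_k]^n$ for large $k$. So this definition does not depend on the dummy arguments, and it yields an iterated ultrapower $\M_D$. The $L$-names form a submodel $\M_L$, and $\M_\emptyset=\M$.

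Witnesses to bounded quantifiers can be chosen by coded functions. Hence \L o\'s's theorem holds in each $\M_L$ for $\Delta_0$-formulas. It follows that $\M_L$ is a $\Delta_0$-elementary extension of $\M$ which satisfies $\I\Delta_0$. It satisfies $\mathrm{Exp}$, because $2^f$ is coded whenever $f$ is. Write $\xi_l$ for the element named by the identity function at $l$. We record three facts.
\begin{itemize}
\item[(a)] $\ssy(\M_L)=\ssy(\M)$.
\item[(b)] The elements of $\M_L$ which belong to every $X_k$ are exactly the $\xi_l$ with $l\in L$. They lie outside $M$, and $l\mapsto\xi_l$ is strictly increasing.
\item[(c)] If $f(\xi_{\bar l})=f'(\xi_{\bar l'})$ and the tuples $\bar l$ and $\bar l'$ are disjoint, then this element lies in $M$.
\end{itemize}
Fact (a) follows from (ii). Fact (b) follows from (iii) and the fact that the $X_k$ are infinite. For (c), let $S$ be as in (i) for $f$, and suppose $p\in S$. Since $D$ is dense, we can change the $p$-th entry of $\bar l$ to get $\bar l^*$ such that $(\bar l^*,\bar l')$ and $(\bar l,\bar l')$ are ordered in the same way. Then $f(\xi_{\bar l^*})=f'(\xi_{\bar l'})=f(\xi_{\bar l})$ in $\M_D$, contrary to (i). So $S$ is empty, and $f$ is constant on $[X_k]^n$.

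\medskip
\textbf{The sets $F_L$.} We construct an isomorphism $k_L:[0,c]^{\M}\to[0,c]^{\M_L}$ for the relations $<,+,\cdot$, with $k_L(b)=b$. Here the \textit{type} of a tuple means the set of standard formulas which it satisfies in $[0,c]$.

Fix, independently of $L$, enumerations of $[0,c]^{\M}$ and of the names of elements of $[0,c]^{\M_D}$. Start with $b\mapsto b$, which preserves types by $\Delta_0$-elementarity. Then alternate between two steps. In one, pair the next element with the first $L$-name which keeps the types equal. In the other, pair the next $L$-name with the first element which keeps the types equal. A partner always exists. Indeed, the type to be realized is coded on its own side, so by (a) it is coded on the other side. It is finitely satisfiable there, and hence realized by overspill.

Put $F_L:=k_L^{-1}(F_0)\subseteq[0,b]\subseteq M'$. The type of a tuple of names does not depend on $L$. Neither does the question whether a name denotes an element of $F_0$. So each step of the construction consults only finitely many bits of $L$, and $L\mapsto F_L$ is continuous.

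Let $K:=k_L(M')$. This is a cut of $\M_L$ which contains $b$, and $k_L$ is an isomorphism from $(\M',F_L)$ onto $(K,F_0)$. So it remains to prove \eqref{red} with ``$F_0\in\FIX(K)$'' on the left.

\medskip
\textbf{From $L$ to $K$.} Let $\sigma$ be a fixed-point-free automorphism of $L$. Define $j$ on $\M_L$ by
\[j(f(\xi_{\bar l})):=j_0(f)(\xi_{\sigma\bar l}).\]
For $\bar x\in[e]^n$ we have $j_0(f)(\bar x)=j_0(f(\bar x))$. Hence $j$ is a well-defined self-embedding of $\M_L$ which extends $j_0$.

The embedding $j$ is initial. Every element of its image is below $j_0(m)$ for some $m\in M$, and any element below $j_0(m)$ has an $L$-name $f(\xi_{\bar l})$ with all values of $f$ below $j_0(m)$. The code of $f$ then lies in $M'$, which is a cut closed under exponentiation containing $e$ and $j_0(m)$. So the element is the image of $j_0^{-1}(f)(\xi_{\sigma^{-1}\bar l})$.

Suppose $j$ fixes $x=f(\xi_{\bar l})$. Every orbit of $\sigma$ is strictly monotone, so $\sigma^t\bar l$ is disjoint from $\bar l$ for large $t\in\mathbb N$. Since $x=j^t(x)=j_0^t(f)(\xi_{\sigma^t\bar l})$, fact (c) gives $x\in M$. Thus $\fix(j)=F_0$. Finally, $K<c$ and $j(c)=b\in K$. So $j{\upharpoonright}K$ is a proper initial self-embedding of $K$ with fixed point set $F_0$.

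\medskip
\textbf{From $K$ to $L$.} Let $j$ be an initial self-embedding of $K$ with $\fix(j)=F_0$. It fixes $e$, so it maps $[0,e)^{\M_L}$ onto itself. It fixes each $X_k$, so it preserves membership and non-membership in each $X_k$. By (b), $j$ permutes the elements $\xi_l$, $l\in L$, preserving their order. It fixes none of them, since $F_0\subseteq M$. So it induces a fixed-point-free automorphism of $L$.
\end{proof}

\begin{cor}
Let $\M\models\I\Sigma_1$ be countable and nonstandard. Then:
\begin{itemize}
\item[(1)] No sentence of $\mathcal L_{\omega_1\omega}$ about $(\M,F)$, even with parameters, expresses $F\in\FIX(\M)$.
\item[(2)] Some bounded strong $\Sigma_1$-elementary submodel of $\M$ is not in $\FIX(\M)$.
\item[(3)] Some member of $\FIX(\M)$ does not have overspill.
\end{itemize}
\end{cor}
\begin{proof}
Each such sentence defines a Borel subset of $2^M$, which gives (1). Boundedness, $\Sigma_1$-elementarity, strongness and overspill can all be expressed by such sentences. So if (2) or (3) failed, Lemma \ref{nec} or Theorem \ref{A}, respectively, would contradict (1).
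\end{proof}

We close with the corresponding statement for automorphisms.

\begin{cor}\label{aut}
If $\M\models\pa$ is countable and recursively saturated, then the family of fixed point sets of automorphisms of $\M$ is complete analytic.
\end{cor}
\begin{proof}
The family is analytic as before. Form the models $\M_L$ from any nonstandard $e$. In $\pa$ every definable function on $[e]^n$ is coded. So \L o\'s's theorem holds for all formulas, and $\M_L$ is a cofinal elementary extension of $\M$. Cofinal elementary extensions of recursively saturated models of $\pa$ are recursively saturated, by Smory\'nski and Stavi \cite{ss}. A recursively saturated model of $\pa$ codes the types which it realizes, and it realizes the finitely satisfiable types which it codes. By (a), the back-and-forth above can therefore be run with complete types. It gives isomorphisms $k_L:\M\to\M_L$ such that $L\mapsto k_L^{-1}(M)$ is continuous.

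Now repeat the last two parts of the proof of Theorem \ref{C}, with $j_0$ the identity, $F_0=M$, and $\M_L$ in place of $K$. They show that $M$ is the fixed point set of an automorphism of $\M_L$ iff $L$ has a fixed-point-free automorphism. Lemma \ref{orders} completes the proof.
\end{proof}

\end{document}
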